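\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
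\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ima}{Im}

\title[Deformations of standard quotients]{Deformations of Standard Quotients:\\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=G/H$ be a reductive homogeneous space on which a reductive subgroup $L$ acts properly and cocompactly. For the known list of such triples, Kannaka and Kobayashi decided when a lattice of $L$ can be deformed as a discontinuous group for $X$, and when it can be made nonstandard or Zariski-dense.

We give a short proof of their classification. Apart from one elementary case, the Zariski-dense deformations are obtained by bending once, along one hypersurface. The complex hyperbolic cases are settled together by a rescaling argument. We also add one case that is missing from the announced list of deformable triples.
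\end{abstract}

\maketitle

\section{Standard Quotients of Homogeneous Spaces}

Let $X=G/H$, where $G$ is a real reductive algebraic group and $H$ is a noncompact reductive subgroup. A discrete subgroup $\Gamma$ of $G$ is a \emph{discontinuous group} for $X$ if its action on $X$ is proper and free. As $H$ is noncompact, this is a real restriction on $\Gamma$. The basic examples arise as follows.

\begin{definition}[{\cite[Def.~1.4]{KaKo}}]
A discontinuous group for $X$ is \emph{standard} if it lies in some reductive subgroup of $G$ whose action on $X$ is proper.
\end{definition}

If a reductive subgroup $L$ acts properly and cocompactly on $X$, then each torsion-free cocompact lattice $\Gamma$ of $L$ gives a compact manifold $\Gamma\backslash X$.

\begin{problem}\label{prob}
Which of these compact quotients can be deformed, and how large can the Zariski closure of $\Gamma$ become?
\end{problem}

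For Riemannian symmetric spaces the answer is governed by Weil's rigidity theorem \cite{We62}. For noncompact $H$, nonstandard deformations were found by Goldman \cite{Go} and Kobayashi \cite{Ko98}. Kassel \cite{Ka} then obtained Zariski-dense ones for $SO(2n,2)/U(n,1)$.

Kannaka and Kobayashi \cite{KK1,KK2} solved Problem~\ref{prob} for all the triples in Table~\ref{tab}, which go back to \cite{Ku,Ko89,KY}. Our purpose is to give a simpler proof of their result. We keep their case numbers, but sort the rows into four types.

\begin{table}[ht]
\small
\begin{tabular}{c|c|c|c}
Type & Case & $G/H$ & $S$\\ \hline
I & 1'-2 & $SU(2,2)/SU(2,1)$ & $Spin(4,1)$\\
 & 2-2 & $SU(2,2)/U(2,1)$ & $Spin(4,1)$\\
 & 3 & $SO(2n,2)/U(n,1)$ & $SO(2n,1)$\\
 & 4' & $SO(2n,2)/SU(n,1)$ & $SO(2n,1)$\\
 & 4-2 & $SO(2,2)/SO(2,1)$ & $SU(1,1)$\\
 & 5-2 & $SO(4,4)/SO(4,3)$ & $Spin(4,1)$\\
 & 7' & $SO(4,4)/Spin(4,3)$ & $SO(4,1)$\\
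 & 10 & $SO^*(8)/U(3,1)$ & $Spin(6,1)$\\
 & 11 & $SO^*(8)/(SO^*(6)\times SO^*(2))$ & $Spin(6,1)$\\
 & 12' & $SO(4,3)/G_{2(2)}$ & $SO(4,1)$\\ \hline
II & 1 & $SU(2n,2)/Sp(n,1)$ & $SU(2n,1)$\\
 & 4-1 & $SO(2n,2)/SO(2n,1)$, $n\ge2$ & $SU(n,1)$\\
 & 10' & $SO^*(8)/Spin(6,1)$ & $SU(3,1)$\\
 & 11' & $SO^*(8)/Spin(6,1)$ & $SO^*(6)$\\ \hline
III & 6 & $SO(8,8)/SO(8,7)$ & $Spin(8,1)$\\
 & 8 & $SO(8,\C)/SO(7,\C)$ & $Spin(7,1)$\\
 & 9' & $SO(8,\C)/Spin(7,\C)$ & $SO(7,1)$\\ \hline
IV & 1'-1 & $SU(2n,2)/SU(2n,1)$, $n\ge2$ & $Sp(n,1)$\\
 & 2-1 & $SU(2n,2)/U(2n,1)$, $n\ge2$ & $Sp(n,1)$\\
 & 5-1 & $SO(4n,4)/SO(4n,3)$, $n\ge2$ & $Sp(n,1)$\\
 & 5' & $SO(4n,4)/Sp(n,1)$ & $SO(4n,3)$\\
 & 6' & $SO(8,8)/Spin(8,1)$ & $SO(8,7)$\\
 & 7 & $SO(4,4)/(SO(4,1)\times SO(3))$ & $Spin(4,3)$\\
 & 8' & $SO(8,\C)/Spin(7,1)$ & $SO(7,\C)$\\
 & 9 & $SO(8,\C)/SO(7,1)$ & $Spin(7,\C)$\\
 & 12 & $SO(4,3)/(SO(4,1)\times SO(2))$ & $G_{2(2)}$
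\end{tabular}
\medskip
\caption{The triples of \cite{KK1}. Up to components and a compact factor, $L$ is the group $S$.}
\label{tab}
\end{table}

The following setting includes all triples locally isomorphic to those in the table.

\begin{setting}\label{set}
The group $G$ is a Zariski-connected semisimple real linear algebraic group. The subgroups $H$ and $L$ are reductive, $H$ is noncompact, and $L$ acts properly and cocompactly on $X=G/H$. The identity component $L^\circ$ has finite index in $L$ and is an almost direct product of a compact group and a connected noncompact simple group $S$. The pair of Lie algebras $(\fg,\fs)$ is isomorphic to that of a row of Table~\ref{tab}.
\end{setting}

\section{Deforming Discontinuous Groups}

Let $\Gamma$ be a torsion-free cocompact lattice of $L$, and let $\rho_0\colon\Gamma\to G$ be the inclusion. We give $\Hom(\Gamma,G)$ the topology of pointwise convergence. Write $\mathcal R(\Gamma,G;X)$ for the subspace of injective homomorphisms whose image is a discontinuous group for $X$.

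\begin{definition}[cf.\ \cite{Ko98}]\label{def:rigid}
The group $\Gamma$ is \emph{locally rigid} for $X$ if the conjugacy class of $\rho_0$ is open in $\mathcal R(\Gamma,G;X)$. It \emph{can be deformed} into a group with a given property if every neighborhood of $\rho_0$ in $\mathcal R(\Gamma,G;X)$ contains a homomorphism whose image has that property.
\end{definition}

Allowing deformations along arbitrarily long paths does not change the answers; see Remark~\ref{rem:global}. Besides Borel's density theorem and Selberg's lemma, we use the following published results.

\begin{fact}[Weil \cite{We64}]\label{f:weil}
If $H^1(\Gamma,\fg)=0$, then the conjugacy class of $\rho_0$ is open in $\Hom(\Gamma,G)$.
\end{fact}

\begin{fact}[Raghunathan \cite{Ra}, Kazhdan]\label{f:rag}
Suppose that $L$ is connected and that $\fs$ is isomorphic to no $\so(m,1)$ and no $\su(m,1)$. Then $H^1(\Gamma,F)=0$ for every finite-dimensional real representation $F$ of $L$.
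\end{fact}

Here the summands of $F$ on which $\fs$ acts trivially are covered by property~(T). A more general statement, for all finite-dimensional representations of $\Gamma$, is the main theorem of \cite{St}.

\begin{fact}[Kassel {\cite[Thm.~1.1]{Ka}}]\label{f:kassel}
If $L$ has real rank one, then $\mathcal R(\Gamma,G;X)$ contains a neighborhood of $\rho_0$ in $\Hom(\Gamma,G)$, and $\rho(\Gamma)\backslash X$ is compact for all $\rho$ in this neighborhood.
\end{fact}

\begin{fact}\label{f:lattices}
Let $m\ge2$.
\begin{enumerate}
\item \textup{(Millson \cite{Mi})} Some closed orientable hyperbolic $m$-manifold contains a closed, connected, embedded, two-sided, totally geodesic hypersurface with connected complement.
\item \textup{(Kazhdan \cite{Kz}; see \cite[Ch.~VIII]{BW})} Some cocompact lattice of $SU(m,1)$ has a nonzero homomorphism to $\R$.
\end{enumerate}
\end{fact}

Recall also that restriction to a subgroup of finite index is injective on cohomology with coefficients in a real vector space.

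\section{Classification Results}

\begin{question}[\cite{KK1}]
For which triples does $L$ contain a torsion-free cocompact lattice $\Gamma$ with the following property?
\begin{itemize}
\item[(Q1)] It is not locally rigid for $X$.
\item[(Q2)] It can be deformed into a nonstandard discontinuous group.
\item[(Q3)] It can be deformed into a Zariski-dense discontinuous group.
\end{itemize}
\end{question}

\begin{theorem}[Kannaka--Kobayashi {\cite[Thm.~3.2]{KK1}}]\label{main}
Let $(G,H,L)$ be as in Setting~\ref{set}.
\begin{enumerate}
\item \textup{(Q1)} holds exactly in Types I and II.
\item Each of \textup{(Q2)} and \textup{(Q3)} holds exactly in Type I.
\end{enumerate}
In particular, the answers depend only on the local isomorphism class of the triple.
\end{theorem}

\begin{remark}
Case 11' does not appear in the list for (Q1) printed in \cite[Thm.~3.2(1)]{KK1}. It has to be added: it is locally isomorphic to Case 10', which does appear. In all other respects the two statements agree.
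\end{remark}

\begin{remark}
Our proof relates to earlier work as follows.

(1) Bending is due to Thurston and Johnson--Millson \cite{JM}. Kassel \cite{Ka} used one hypersurface to reach $SO(m,2)$, and Beyrer--Kassel \cite[App.~A]{BK} used $q$ disjoint hypersurfaces to reach $SO(m,q+1)$. The proof in \cite{KK1,KK2} builds lattices of $Spin(m,1)$ from Clifford algebras, bends along several hypersurfaces, and chooses the parameters by a theory of generators of Zariski-dense subgroups. We show that one hypersurface and one tridiagonal matrix suffice for every $q$, and we reach the spin groups by lifting a path. We do not reprove the general results of \cite[Sects.~5, 6]{KK1}, since they are not needed.

(2) The cup product obstruction for $SU(m,1)$, and its detection by the K\"ahler form, are due to Goldman--Millson \cite{GM}. They were developed in \cite{KKP,Kl,KZ}, and Proposition~\ref{prop:complex} is essentially known from those papers. Our proof of it is direct and treats all of Type II at once. It uses the standard device of rescaling a sequence of representations, and needs neither formality, nor variations of Hodge structure, nor the local structure of $\Hom(\Gamma,G)$. The linear algebra involved also settles Type III.

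(3) Type IV is handled by Raghunathan's theorem, as in \cite{Ko98,KK1}. Twisting by a homomorphism into the centralizer, which we use in Type II and in Case 4-2, comes from \cite{Go,Ko98}.
\end{remark}

Case 5-2, together with Fact~\ref{f:kassel}, gives the following.

\begin{corollary}[\cite{KK1}]
The space form $SO(4,4)/SO(4,3)$ has a compact quotient by a Zariski-dense subgroup of $SO(4,4)$.
\end{corollary}

The next lemma contains everything we need to know about the table.

\begin{lemma}\label{lem:table}
The pair $(\fg,\fs)$ has the following form, according to its type.
\begin{enumerate}
\item[(I)] In Case 4-2, $\fg=\mathfrak{sl}(2,\R)\oplus\mathfrak{sl}(2,\R)$ and $\fs$ is one of the summands. Otherwise the pair is isomorphic to the block embedding $\so(m,1)\subset\so(m,q+1)$, with $m\ge2$ and $q\ge1$.
\item[(II)] We have $\fs\simeq\su(m,1)$ with $m\ge2$. There is a symmetric decomposition $\fg=\fn\oplus\fq$ with $\fn=\fs\oplus\R J$ and $[J,\fs]=0$. The operator $\ad J$ is a complex structure on $\fq$, and $\fq\simeq\bigwedge^j\C^{m,1}$ as a complex $\fs$-module, with $j=1$ or $2$.
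\item[(III)] We have $\fs\simeq\so(m,1)$, and the $\fs$-module $\fg$ is a sum of modules $\bigwedge^j\R^{m,1}$ with $2\le j\le m-1$.
\item[(IV)] The algebra $\fs$ is isomorphic to no $\so(m,1)$ and no $\su(m,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) Cases 3, 4', 4-2, 7' and 12' are immediate. In Cases 1'-2, 2-2, 10 and 11, use $\su(2,2)\simeq\so(4,2)$ and $\so^*(8)\simeq\so(6,2)$. For $m=4,6$, the spin module of $\so(m,1)$ is quaternionic, so $\R^{m,1}$ is its only nontrivial irreducible real module of dimension at most $m+2$. Hence every embedding into $\so(m,2)$ is a block embedding. In Case 5-2, a triality automorphism of $\so(4,4)$ carries $\fs$ to the block subalgebra $\so(4,1)$.

(II) In Case 1, take $m=2n$ and $J=\frac{i}{m+2}\operatorname{diag}(1,\dots,1,-m-1)$. Then $\fq\simeq\C^{m,1}$. In Case 4-1, take $m=n$ and let $J$ be half the complex structure of $\R^{2n,2}=\C^{n,1}$. Then $\fn=\mathfrak u(n,1)$ and $\fq\simeq\bigwedge^2\C^{n,1}$. Cases 10' and 11' reduce to Case 4-1 with $n=3$. Indeed, $\so^*(8)\simeq\so(6,2)$ and $\so^*(6)\simeq\su(3,1)$, and $\C^{3,1}$ is the only nontrivial real $\su(3,1)$-module of dimension at most $8$.

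(III) In Cases 8 and 9', $\fs$ is a real form of $\fg$, so $\fg=\fs\oplus i\fs$ is two copies of $\bigwedge^2\R^{7,1}$. In Case 6, $\fg$ is a $120$-dimensional submodule of $\operatorname{End}(\R^{16})$. The latter is the even Clifford algebra, isomorphic to $\bigoplus_{j=0}^4\bigwedge^j\R^{8,1}$. Its irreducible summands have dimensions $1,9,36,84,126$, which forces $\fg\simeq\bigwedge^2\R^{8,1}\oplus\bigwedge^3\R^{8,1}$.

(IV) The algebra $\fs$ is $\mathfrak{sp}(n,1)$ with $n\ge2$, or has real rank at least two.
\end{proof}

Section~\ref{sec:upper} bounds the deformations in Types II and III, and Section~\ref{sec:bend} constructs them in Type I. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:end}.

\section{Upper Bounds from Harmonic Forms}\label{sec:upper}

In the first two lemmas $L$ is connected. Let $K$ be a maximal compact subgroup of $L$, let $\fp\subset\fs$ be the corresponding Cartan complement, and put $M=\Gamma\backslash L/K$. Let $F$ be a finite-dimensional real $L$-module with a $K$-invariant inner product for which $\fp$ acts by symmetric operators. Then $H^1(\Gamma,F)$ is the de Rham cohomology of the flat bundle $(\Gamma\backslash L)\times_KF$ over $M$. The value of a $1$-form at a point is a real linear map $\fp\to F$.

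The first lemma is due to Matsushima and Murakami \cite{MM}. We include its short proof.

\begin{lemma}\label{lem:MM}
Every class in $H^1(\Gamma,F)$ is represented by a closed form $\alpha$ which satisfies, at every point,
\begin{equation}\label{eq:sym}
\xi\cdot\alpha(\eta)=\eta\cdot\alpha(\xi)\qquad(\xi,\eta\in\fp).
\end{equation}
\end{lemma}

\begin{proof}
The flat differential is $d=D+T$, where $D$ comes from the canonical metric connection $\nabla$ and $T$ from the action of $\fp$. Let $(\xi_a)$ be an orthonormal frame, and let $\epsilon_a$ and $\iota_a$ denote exterior and interior multiplication. Then
\[
D=\sum\epsilon_a\nabla_a,\quad D^*=-\sum\iota_a\nabla_a,\quad
T=\sum\epsilon_a\xi_a,\quad T^*=\sum\iota_a\xi_a .
\]
Since $T$ is parallel and $\epsilon_a\iota_b+\iota_b\epsilon_a=\delta_{ab}$, we have
\[
DT^*+T^*D=\sum\xi_a\nabla_a=-(D^*T+TD^*).
\]
Hence $dd^*+d^*d=(DD^*+D^*D)+(TT^*+T^*T)$, a sum of nonnegative operators. The harmonic representative $\alpha$ therefore satisfies $T\alpha=0$, which is \eqref{eq:sym}.
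\end{proof}

\begin{lemma}\label{lem:wedge}
\begin{enumerate}
\item Let $\fs=\so(m,1)$ and $L=S$, and let $F=\bigwedge^j\R^{m,1}$ with $2\le j\le m-1$. Then $H^1(\Gamma,F)=0$.
\item Let $\fs=\su(m,1)$, and let $F=\bigwedge^j\C^{m,1}$ with $1\le j\le m$, the compact factor of $L$ acting by scalars. Let $h$ be the invariant Hermitian form on $F$. If a $1$-cocycle $u$ is not a coboundary, then the $2$-cocycle
\[
(\gamma,\delta)\mapsto\Ima h\bigl(u(\gamma),\gamma u(\delta)\bigr)
\]
is nonzero in $H^2(\Gamma,\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K=\R$ or $\C$, and write $\K^{m,1}=\K^m\oplus\K e$. Identify $\fp$ with $\K^m$ so that $\xi\cdot e=\xi$ and $\xi\cdot v=\langle v,\xi\rangle e$ for $v\in\K^m$. Hermitian forms are linear in the first variable. Give $F$ the inner product induced by the positive definite one on $\K^{m+1}$.

An element of $F$ has the form $b+e\wedge c$ with $b\in\bigwedge^j\K^m$ and $c\in\bigwedge^{j-1}\K^m$, and
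\[
\xi\cdot(b+e\wedge c)=\xi\wedge c+e\wedge\iota_\xi b .
\]
The contraction $\iota_\xi$ is antilinear in $\xi$. Take $\alpha$ as in Lemma~\ref{lem:MM}, and write $\alpha(\xi)=b(\xi)+e\wedge c(\xi)$. Then \eqref{eq:sym} becomes
\begin{equation}\label{eq:bc}
\iota_\xi b(\eta)=\iota_\eta b(\xi),\qquad \xi\wedge c(\eta)=\eta\wedge c(\xi).
\end{equation}

(1) Since $j\ge2$, the tensor $(\xi,\eta,\zeta)\mapsto\iota_\zeta\iota_\eta b(\xi)$ determines $b$. It is symmetric in $\xi,\eta$ and skew in $\eta,\zeta$, so it vanishes. The Hodge star turns the second equation of \eqref{eq:bc} into the first, in degree $m-j+1\ge2$. So $c$ vanishes too.

(2) Replacing $\eta$ by $i\eta$ in \eqref{eq:bc} gives
\[
\iota_\xi b(i\eta)=-i\,\iota_\xi b(\eta),\qquad \xi\wedge c(i\eta)=i\,\xi\wedge c(\eta)
\]
for all $\xi$. As $1\le j\le m$, it follows that $b$ is antilinear and $c$ is linear.

Let $\alpha$ represent $u$. The closed $2$-form $\Omega(\xi,\eta)=\Ima h(\alpha(\xi),\alpha(\eta))$ represents a nonzero constant multiple of the $2$-cocycle in the statement. We have $h(b+e\wedge c,\,b'+e\wedge c')=\langle b,b'\rangle-\langle c,c'\rangle$, and so
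\[
\Omega(\xi,i\xi)=|b(\xi)|^2+|c(\xi)|^2 .
\]
If $\kappa$ is the K\"ahler form of $M$, then $\int_M\Omega\wedge\kappa^{m-1}$ is therefore a positive multiple of $\|\alpha\|_{L^2}^2\neq0$. By Stokes' theorem, $\Omega$ is not exact.
\end{proof}

Now consider Type II, and let $N$ be the normalizer of $\fs$ in $G$. It has finitely many components, and its Lie algebra is $\fn$. It contains $L$, and $N^\circ$ is the product of $S$ and the circle $\exp(\R J)$. Thus $N$ is reductive and $N/S$ is compact, so \emph{$N$ acts properly on $X$}.

Let $B$ be the Killing form of $\fg$. The space $\fq=\fn^\perp$ is $N$-invariant and carries the nondegenerate skew form
\[
\omega(x,y)=B(J,[x,y])=B([J,x],y).
\]
This form is invariant under $\fs$ and under the complex structure $\ad J$, so it is the imaginary part of an invariant Hermitian form. By Schur's lemma, $\omega$ is a nonzero multiple of $\Ima h$.

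\begin{proposition}\label{prop:complex}
In Type II, let $\Gamma$ be a torsion-free cocompact lattice of $N$, and let $\rho_k\to\rho_0$ in $\Hom(\Gamma,G)$. Then there are $g_k\to1$ in $G$ such that $g_k\rho_k(\Gamma)g_k^{-1}\subset N$ for all large $k$.
\end{proposition}

\begin{proof}
For a small ball $\mathcal O\subset\fq$ about $0$, the map $(x,\lambda)\mapsto e^x\lambda$ is a diffeomorphism from $\mathcal O\times N$ onto a neighborhood of $N$ in $G$. For each fixed $\gamma$ and all large $k$, we may therefore write
\[
\rho_k(\gamma)=e^{u_k(\gamma)}\lambda_k(\gamma),\qquad u_k(\gamma)\to0,\quad \lambda_k(\gamma)\to\gamma .
\]

\emph{Step 1: normalization.}
Fix a finite symmetric generating set $\Sigma$ of $\Gamma$, and a Euclidean norm on $\fq^\Sigma$. Let $P$ be the orthogonal projection of $\fq^\Sigma$ onto the space of coboundaries
\[
\mathcal B=\{(x-\Ad(\sigma)x)_{\sigma\in\Sigma}:x\in\fq\}.
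\]
For $x\in\fq$ small, the $\mathcal O$-coordinate of $e^x\sigma e^{-x}$ is $x-\Ad(\sigma)x+O(|x|^2)$. Consider the map that sends $(x,(g_\sigma))\in\fq\times G^\Sigma$ to the image under $P$ of the $\mathcal O$-coordinates of the elements $e^xg_\sigma e^{-x}$. It vanishes at $(0,(\sigma))$, and its derivative in $x$ at that point is onto $\mathcal B$. By the implicit function theorem, after conjugating $\rho_k$ by elements tending to $1$, we may assume that
\[
P(u_k|_\Sigma)=0 .
\]
Let $\varepsilon_k$ be the norm of $u_k|_\Sigma$. It suffices to prove that $\varepsilon_k=0$ for large $k$. Suppose not, and pass to a subsequence along which $\varepsilon_k>0$ and $\varepsilon_k^{-1}u_k|_\Sigma$ converges.

\emph{Step 2: the limit cocycle.}
Fix $\gamma,\delta\in\Gamma$, and put $x=u_k(\gamma)$ and $y=\Ad(\lambda_k(\gamma))u_k(\delta)$. Then $\rho_k(\gamma\delta)=e^xe^y\lambda_k(\gamma)\lambda_k(\delta)$. Since $[\fq,\fq]\subset\fn$, the Campbell--Hausdorff formula gives
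\begin{align}
u_k(\gamma\delta)&=x+y+O_3,\label{eq:u}\\
\lambda_k(\gamma\delta)&=\exp\bigl(\tfrac12[x,y]+O_3\bigr)\,\lambda_k(\gamma)\lambda_k(\delta),\label{eq:l}
\end{align}
where $O_3=O((|x|+|y|)^3)$. By \eqref{eq:u} and induction on word length, the limit $u(\gamma)=\lim\varepsilon_k^{-1}u_k(\gamma)$ exists for every $\gamma$, and $u\colon\Gamma\to\fq$ is a cocycle. Its restriction to $\Sigma$ is a unit vector orthogonal to $\mathcal B$. Hence $u$ is not a coboundary, and neither is its restriction to $\Gamma_0=\Gamma\cap N^\circ$.

\emph{Step 3: its square vanishes.}
As $J$ is central in $\fn$, the formula $\chi(e^z)=B(J,z)$ defines a local homomorphism from $N$ to $\R$, invariant under conjugation by $N^\circ$. For $\gamma\in\Gamma_0$ and large $k$, put $c_k(\gamma)=\chi(\lambda_k(\gamma)\gamma^{-1})$. We have
\[
\lambda_k(\gamma)\lambda_k(\delta)(\gamma\delta)^{-1}
=\bigl(\lambda_k(\gamma)\gamma^{-1}\bigr)\cdot\gamma\bigl(\lambda_k(\delta)\delta^{-1}\bigr)\gamma^{-1}.
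\]
So \eqref{eq:l} yields $c_k(\gamma\delta)-c_k(\gamma)-c_k(\delta)=\frac12\omega(x,y)+O(\varepsilon_k^3)$ for $\gamma,\delta\in\Gamma_0$. Dividing by $\varepsilon_k^2$, we obtain
\[
\omega\bigl(u(\gamma),\Ad(\gamma)u(\delta)\bigr)
=\lim_{k\to\infty}2\varepsilon_k^{-2}\bigl(c_k(\gamma\delta)-c_k(\gamma)-c_k(\delta)\bigr).
\]
A $2$-cycle of $\Gamma_0$ is a finite sum, and coboundaries vanish on it. Thus the left side vanishes on every $2$-cycle, so it is zero in $H^2(\Gamma_0,\R)$. This contradicts Lemma~\ref{lem:wedge}(2), applied to $\Gamma_0\subset N^\circ$ and $F=\fq$.
\end{proof}

\section{Bending along a Single Hypersurface}\label{sec:bend}

We first work with one convenient group having Lie algebra $\fg$. Write $\R^{m,q+1}=U\oplus W$ as an orthogonal sum, with $U=\R^{m-1,1}$ and $W=\R^{1,q}$. Let $e_0,\dots,e_q$ be an orthonormal basis of $W$ with $e_0$ positive, and put $V=U\oplus\R e_0=\R^{m,1}$. Identify $\fg=\so(m,q+1)$ with $\bigwedge^2(U\oplus W)$, so that $\fs=\bigwedge^2V$. Set
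\[
Y=e_0\wedge e_1+e_1\wedge e_2+\dots+e_{q-1}\wedge e_q\in\so(W).
\]
This matrix is tridiagonal, with entries $\pm1$ next to the diagonal. Hence $e_0,Ye_0,\dots,Y^qe_0$ span $W$.

\begin{proposition}\label{prop:bend}
Let $m\ge2$ and $q\ge1$. There are a cocompact lattice $\Lambda\subset SO(V)^\circ$ and a continuous path of homomorphisms $\rho_t\colon\Lambda\to SO(m,q+1)^\circ$, starting at the inclusion, such that $\rho_t(\Lambda)$ is Zariski-dense for all small $t\neq0$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the fundamental group of a manifold as in Fact~\ref{f:lattices}(1). We may assume that the hypersurface lifts to the hyperbolic hyperplane defined by $U$. Let $\Delta$ be the stabilizer of $U$ in $\Lambda$. Since the hypersurface is two-sided, $\Delta$ fixes $e_0$. Thus $\Delta$ acts trivially on $W$ and commutes with $Y$.

By van Kampen's theorem, $\Lambda$ is an HNN extension of the fundamental group $A$ of the complement. Its stable letter $\tau$ conjugates $\Delta\subset A$ to $\tau\Delta\tau^{-1}\subset A$. So we may define $\rho_t$ by
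\[
\rho_t(a)=a\quad(a\in A),\qquad \rho_t(\tau)=\tau e^{tY}.
\]

The Zariski closure of $A$ has Lie algebra $\fs$. For $m=2$ this holds because $A$ is a nonabelian free group. For $m\ge3$, Borel's density theorem shows that this Lie algebra contains $\so(U)$ and $\so(\tau U)$. These are distinct, because $\tau\notin\Delta$. Moreover $\so(U)$ is maximal in $\fs$, because the module $\fs/\so(U)\simeq U$ is irreducible.

Let $\fr$ be the Lie algebra of the Zariski closure of $\rho_t(\Lambda)$. It contains $\fs$, so it is normalized by $\tau\in SO(V)^\circ$. It is also normalized by $\tau e^{tY}$, and hence by $e^{tY}$. The subspace
\[
W'=\{w\in W: U\wedge w\subset\fr\}
\]
therefore contains $e_0$ and is stable under $e^{tY}$. For small $t\ne0$, the logarithm series shows that $W'$ is stable under $Y$. Hence $W'=W$. Since $U\wedge W$ generates $\fg$, we conclude that $\fr=\fg$.
\end{proof}

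\begin{proposition}\label{prop:dense}
In Type I, there are a torsion-free cocompact lattice $\Gamma\subset S$ and a continuous path $\rho_t\in\Hom(\Gamma,G)$, starting at the inclusion, such that $\rho_t(\Gamma)$ is Zariski-dense for all small $t\ne0$.
\end{proposition}

\begin{proof}
We first find such a lattice $\Lambda\subset\Ad(S)$ and such a path $\bar\rho_t$ in the adjoint group $\Int(\fg)$. Except in Case 4-2, they are given by Lemma~\ref{lem:table} and Proposition~\ref{prop:bend}.

In Case 4-2, $\Int(\fg)=PSL(2,\R)\times PSL(2,\R)$. Take a closed surface group $\Lambda=\langle a_1,b_1,a_2,b_2\mid[a_1,b_1][a_2,b_2]\rangle$ in the first factor, and put
\[
\bar\rho_t(a_1)=\Bigl(a_1,\begin{pmatrix}1&t\\0&1\end{pmatrix}\Bigr),\quad
\bar\rho_t(a_2)=\Bigl(a_2,\begin{pmatrix}1&0\\t&1\end{pmatrix}\Bigr),\quad
\bar\rho_t(b_i)=(b_i,1).
\]
The Zariski closure of the image contains the first factor, because $b_1$ and $b_2$ generate a nonabelian free group. For $t\neq0$ its projection to the second factor is Zariski-dense. So the image is Zariski-dense.

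Now $\Ad\colon G^\circ\to\Int(\fg)$ is a finite covering. By Selberg's lemma, the preimage of $\Lambda$ in $S$ has a torsion-free subgroup $\Gamma$ of finite index. For $\gamma\in\Gamma$, let $\rho_t(\gamma)$ be the lift of the path $\bar\rho_t(\Ad\gamma)$ that starts at $\gamma$. By uniqueness of lifts, each $\rho_t$ is a homomorphism. The group $\Ad\rho_t(\Gamma)$ has finite index in $\bar\rho_t(\Lambda)$. For small $t\neq0$, the Zariski closure of $\rho_t(\Gamma)$ therefore has dimension $\dim G$, and so equals $G$.
\end{proof}

\section{Completion of the Classification}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{main}]
We first note that (Q3) $\Rightarrow$ (Q2) $\Rightarrow$ (Q1). Suppose that a reductive subgroup $L'$ contains a Zariski-dense subgroup of $G$. Its Lie algebra is then an ideal of the semisimple algebra $\fg$, and density forces this ideal to be $\fg$. As $H$ is noncompact, $L'$ does not act properly on $X$. This proves the first implication. The second holds because every conjugate of $\Gamma$ is standard.

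\emph{Type I.} Take $\Gamma$ and $\rho_t$ from Proposition~\ref{prop:dense}. The lattice $\Gamma$ is cocompact in $L$, and $L$ has real rank one. By Fact~\ref{f:kassel}, $\rho_t\in\mathcal R(\Gamma,G;X)$ for small $t$. So (Q3), (Q2) and (Q1) hold.

\emph{Type II.} Let $\Gamma$ be any torsion-free cocompact lattice of $L$, and hence of $N$. By Proposition~\ref{prop:complex}, every homomorphism near $\rho_0$ takes values in a conjugate of $N$, which acts properly on $X$. So (Q2) and (Q3) fail.

For (Q1), use Fact~\ref{f:lattices}(2), and pass to finite coverings and subgroups of finite index. This gives a torsion-free cocompact lattice $\Gamma\subset S$ with a nonzero homomorphism $\psi\colon\Gamma\to\R$. Put
\[
\rho_t(\gamma)=\gamma\exp(t\psi(\gamma)J).
\]
For small $t$, this lies in $\mathcal R(\Gamma,G;X)$ by Fact~\ref{f:kassel}. Choose $\gamma$ with $\psi(\gamma)\ne0$, and an eigenvalue $\mu$ of $\Ad(\gamma)$ on the complex space $\fq$. Then $e^{it\psi(\gamma)}\mu$ is an eigenvalue of $\Ad\rho_t(\gamma)$. For small $t\ne0$, it is not an eigenvalue of $\Ad(\gamma)$ on $\fg\otimes\C$. Thus $\rho_t$ is not conjugate to $\rho_0$, and (Q1) holds.

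\emph{Types III and IV.} Let $\Gamma$ be any torsion-free cocompact lattice of $L$. In Type III, the centralizer of $\fs$ in $\fg$ is zero, so $L^\circ=S$, and Lemmas~\ref{lem:table} and~\ref{lem:wedge}(1) give $H^1(\Gamma\cap L^\circ,\fg)=0$. In Type IV, the same vanishing follows from Fact~\ref{f:rag}. Hence $H^1(\Gamma,\fg)=0$, and $\Gamma$ is locally rigid by Fact~\ref{f:weil}. So (Q1), (Q2) and (Q3) fail.
\end{proof}

\begin{remark}\label{rem:global}
The negative answers hold on the whole connected component of $\rho_0$ in $\Hom(\Gamma,G)$. This follows from a standard properness argument (compare \cite[Sect.~1]{JM}).

In Types II--IV, the centralizer $Z$ of $\fs$ in $G$ is compact. Its Lie algebra is $\R J$ in Type II, $\mathfrak{sp}(1)$ in Case 5-1, and zero otherwise. Let $N$ be the normalizer of $\fs$, and let $\mathcal Y$ be the compact set of homomorphisms $\lambda$ with $\lambda(\gamma)\in Z\gamma$ for all $\gamma$. Each of them embeds $\Gamma$ as a cocompact lattice of $N$.

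The set $G\cdot\mathcal Y$ of their conjugates is open. In Type II this follows from Proposition~\ref{prop:complex} and Weil's local rigidity \cite{We62} of cocompact lattices in $\operatorname{Aut}(\su(m,1))$, $m\ge2$. In Types III and IV each conjugacy class in $G\cdot\mathcal Y$ is already open.

The set $G\cdot\mathcal Y$ is also closed. Suppose that $g_k\lambda_kg_k^{-1}$ converges, with $\lambda_k\to\lambda$ in $\mathcal Y$ and $g_k\to\infty$. Fix a point $o$ of the Riemannian symmetric space of $G$. Under $\lambda_k$, each generator of $\Gamma$ moves $o$ and $g_k^{-1}o$ a bounded distance, and by convexity the same holds on the segment joining them. So $\lambda(\Gamma)$ fixes a point at infinity, and lies in a proper parabolic subgroup. By Borel's density theorem and the compactness of $Z$, this subgroup contains $S$. Then $S$ lies in a Levi factor, whose noncompact center is contained in $Z$. This is a contradiction.

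The component of $\rho_0$ therefore lies in $G\cdot\mathcal Y$, and consists of standard groups. In Types III and IV it lies in a single conjugacy class.
\end{remark}

\end{document}
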